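\documentclass[aps,prl,10pt,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage{physics}
\newcommand{\eps}{\varepsilon}
\newcommand{\LiK}{$^{6}\mathrm{Li}^{40}\mathrm{K}$}

\begin{document}

\title{Efficient Creation of Ground State Polar Molecules with Moving Light Sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that moving laser beams can transfer ultracold molecules to their ground state more efficiently than any pulse sequence in fixed beams of equal power. With excited state decay and Lorentzian laser lines, fixed beams need a power proportional to $L^{2}$ to reach a given efficiency in a cloud of size $L$. Two swept light sheets lower this to $L^{3/2}$ for every molecule, and a raster scan lowers it to $L$ on average. We prove that all three exponents are optimal for beams that stay collimated across the cloud. For a $100\,\mu$m wide layer of pinned \LiK{} molecules, the sheets exceed $99.0\,\%$ at a power for which no fixed-beam sequence reaches $97.5\,\%$. These values are rigorous bounds in a three-level model, not measurements.
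\end{abstract}

\maketitle

Polar molecules at ultralow temperature combine long-lived internal states with tunable dipolar interactions, which makes them attractive for quantum simulation, quantum computation and controlled chemistry \cite{Bohn2017,Cornish2024}. Bi-alkali samples are usually produced from Feshbach molecules by stimulated Raman adiabatic passage (STIRAP) \cite{Ni2008,Vitanov2017}, and are detected by reversing this step. The transfer error therefore limits both the filling of a molecular lattice and the fidelity of its readout.

He \textit{et al.} reached a one-way efficiency of $96(4)\,\%$ for \LiK{} with a singlet pathway and low-noise lasers \cite{He2024}. The highest measured value known to us is $98.7(1)\,\%$, obtained for RbCs with feedforward noise cancellation and limited by the available intensity \cite{Maddox2024}. The origin of such a limit is well understood. A fast passage populates the decaying excited state, while a slow one is exposed to dephasing \cite{Yatsenko2002,Ivanov2004}. The pulse shapes have been optimized in several dissipative models \cite{Yuan2012,Wang2016,Stefanatos2021}. A perturbative analysis finds that shaping gains only a modest prefactor once the duration is chosen well \cite{Wang2016}.

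However, these optimizations take the peak Rabi frequencies as given, whereas the resource in the laboratory is optical power. Experiments with molecular beams spend this power differently. There the molecules fly through two displaced laser beams \cite{Gaubatz1990}, which can be focused to sheets to raise the intensity. The closest precedent for our scheme is the transfer of ThO with $75(5)\,\%$ efficiency in this geometry \cite{Panda2016}. For trapped samples, spatially structured STIRAP has been proposed for single-site addressing \cite{Viscor2012}. We are not aware of earlier work on the best efficiency that light of a given power can reach when it is shaped in both space and time.

In this Letter, we determine how this optimum scales. We carry the molecular beam geometry over to a trapped cloud by moving the light, and prove that for a large cloud it outperforms all pulses in fixed beams, including chirped, detuned and composite ones. We then derive a matching limit for arbitrary time-dependent beam shapes. Further, we show that the average efficiency obeys a more favorable scaling than the efficiency of the worst molecule. Finally, we give an explicit protocol for \LiK{}. All proofs are in the Supplemental Material.

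Our model starts from the Feshbach state $\ket{F}$, the excited state $\ket{E}$ and the ground state $\ket{G}$, with projectors $\Pi_F,\Pi_E,\Pi_G$. For $\hbar=1$, a molecule at position $\bm r$ obeys
\begin{align}
\dot\rho&=-i[H,\rho]-\tfrac{\Gamma}{2}\{\Pi_E,\rho\}
-\gamma_P[\Pi_F,[\Pi_F,\rho]]-\gamma_S[\Pi_G,[\Pi_G,\rho]],\label{eq:master}\\
H&=\tfrac12\big(\Omega_P\ketbra{E}{F}+\Omega_S\ketbra{E}{G}+\mathrm{H.c.}\big)+\Delta\Pi_E+\delta\Pi_G .\nonumber
\end{align}
Decay at rate $\Gamma$ removes the molecule. The Pump and Stokes lasers have Lorentzian lines of full width $\gamma_P/\pi$ and $\gamma_S/\pi$, and we assume $\gamma=\gamma_P+\gamma_S\le10^{-3}\,\Gamma$. Starting from $\rho=\Pi_F$, the error after a time $T$ is $\eps(\bm r)=1-\rho_{GG}(\bm r,T)$. The duration and the detunings $\Delta(t)$, $\delta(t)$ are unrestricted.

The molecules are at rest, do not interact, and are optically thin. They uniformly fill a box of cross section $L\times L$ and depth $h\le L$ around $z=0$. Both beams propagate paraxially along $z$, with wave numbers $k=k_P\le k_S$. The optics transmit transverse wave vectors $|k_x|,|k_y|\le K$, and at every instant the complex Rabi frequencies satisfy
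\begin{equation}
\int|\Omega_j(x,y,z,t)|^2\,dx\,dy\le W,\qquad j=P,S .
\end{equation}
Here $W$ is the optical power multiplied by the squared Rabi frequency per unit intensity. We call the beams \emph{fixed} if each $\Omega_j$ is a spatial profile times a function of time. General fields are called \emph{moving}. The beams are \emph{collimated} if $K^2h\le ck$, so that their Rayleigh range exceeds the depth of the cloud. Throughout, $c$ and $C$ denote sufficiently small and sufficiently large numerical constants, and $\asymp$ means equality up to such constants.

Our main result concerns collimated beams with $KL\ge1$ and target errors $C\gamma/\Gamma\le\eps\le1/20$. We write the least power that attains the error $\eps$ as $W=(\Gamma\gamma/\eps^2)A$. Then
\begin{subequations}\label{eq:main}
\begin{align}
A&\asymp L^2 &&\text{for fixed beams, at every position or on average,}\label{eq:a}\\
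A&\asymp L/K &&\text{for moving beams, at every position,}\label{eq:b}\\
\frac{c}{K^2}\le A&\le\frac{C\ln(\Gamma/\gamma)}{\eps K^2} &&\text{for moving beams, on average.}\label{eq:c}
\end{align}
\end{subequations}
For a cube, collimation allows $K\asymp\sqrt{k/L}$. At given $\eps$ the three powers then scale as $L^2$, $L^{3/2}$ and $L$. At given power, Eq.~(\ref{eq:b}) lowers the error below that of every fixed-beam protocol by a factor of order $\sqrt{KL}$.

We first consider fixed beams. A successful transfer must keep the molecule in a nearly pure state. Both scattering and dephasing reduce $\tr\rho^2$, and no laser field can restore it. This leads to a bound on the average error $\bar\eps$ that needs no adiabatic or perturbative assumption,
\begin{equation}
\bar\eps\ge\left(10+\frac{\sqrt W}{2.4\,L\sqrt{\Gamma\gamma}}\right)^{-1}.\label{eq:fixed}
\end{equation}
In physical terms, a molecule can remain in a balanced superposition of $\ket F$ and $\ket G$ only for a time of order $\eps/\gamma$. Passing through it this quickly with little scattering requires $|\Omega_j|^2\gtrsim\Gamma\gamma/\eps^2$. A fixed beam must supply this intensity to the whole cloud at once.

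Molecules that wait in $\ket F$ or $\ket G$ are not affected by dephasing, and so they need no light. We therefore focus both lasers to sheets of thickness $\sim1/K$ and sweep them along $x$, with the Stokes sheet leading. Each molecule sees the usual counter-intuitive sequence, at an intensity that is higher by a factor of order $KL$. For a dark state with mixing angle $\tan\theta=|\Omega_P/\Omega_S|$ and nonadiabatic coupling $\mu$ we prove
\begin{equation}
\eps\le\ell+\tfrac94R^2,\qquad
\ell=\int\frac{4\Gamma|\mu|^2}{\Omega^2}\,dt+\int2\gamma\sin^2\theta\cos^2\theta\,dt,\label{eq:upper}
\end{equation}
where $\Omega^2=|\Omega_P|^2+|\Omega_S|^2$. The terms of $\ell$ are the known perturbative losses \cite{Ivanov2004,Wang2016}. The explicit remainder $R$, given in Eq.~(\ref{eq:R}), turns them into a guarantee. With suitable profiles, and with diffraction included, this yields the upper bound in Eq.~(\ref{eq:b}).

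One might expect a scanned spot to do better still. Continuity prevents this if the transfer has to succeed at every position. Transferred and untransferred regions are separated by a wall on which the population of $\ket F$ is one half, and at some instant this wall must extend across the entire cloud. Around that instant all molecules on the wall need the high intensity, and the light cannot be confined to a width below $1/K$. For arbitrary moving beams we find that the largest error in the cloud obeys
\begin{equation}
\eps\ge1.66\,(1-6\eps)\sqrt{\frac{\Gamma\gamma L}{KW}} .\label{eq:wall}
\end{equation}
Hence no time-dependent hologram improves on the sheets by more than a constant factor.

The same argument limits what tighter focusing can achieve in a cube. For cylindrical beams of any paraxial aperture, the exponent $3/2$ remains optimal. For completely general paraxial fields, a Fourier restriction theorem of Du and Zhang \cite{Du2019} shows that the exponent is at least $4/3$. We have not closed the gap between $4/3$ and $3/2$ in this last case.

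Furthermore, if only the average efficiency matters, one can give up the molecules on a few thin seams. The cloud is then divided into stripes, which are swept one after another by short sheets. This gives Eq.~(\ref{eq:c}), in which the power no longer depends on the transverse size of the cloud. The raster overtakes a single sweep only for $KL\gtrsim\eps^{-1}\ln(\Gamma/\gamma)$, so the single sweep is the relevant scheme for present samples.

For \LiK{} we take $\Gamma/2\pi=6\,$MHz and the laser linewidths of $500\,$Hz from Ref.~\cite{He2024}. We assume that these lines are Lorentzian, so that $\gamma/2\pi=500\,$Hz. As the sample we choose a single layer with $L=100\,\mu$m, illuminated along its normal. We set $\sqrt W/L=2\pi\times3.8\,$MHz, the Stokes Rabi frequency of that experiment. With its calibration this corresponds to $107\,$mW of Pump and $5.8\,$mW of Stokes light. Equation~(\ref{eq:fixed}) then gives $\bar\eps>2.5\,\%$ for all fixed beams. Even unlimited Stokes power leaves $\bar\eps>1.4\,\%$.

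We now form the same light into Gaussian sheets of waist $w=1.5\,\mu$m, separated by $\sqrt2\,w$ and moving at $0.44\,$m/s. The sheets are flat along $y$ across the sample, and about a quarter of their power may fall beyond its edges. Equation~(\ref{eq:upper}) gives
\begin{equation}
\eps(\bm r)<0.98\,\%\quad\text{for every molecule.}\label{eq:number}
\end{equation}
For a cube of the same size the sheets must be widened to about $7\,\mu$m. The leading term $\ell$ in the focal plane is then $1.6\,\%$. This last value is only an estimate, as we have not evaluated its corrections.

Several conditions must be met to realize this gain. The sweep lasts $0.24\,$ms. With the lifetimes of $5$ to $10\,$ms observed in the bulk gas \cite{He2024}, a few percent of the molecules would be lost in that time. The scheme thus requires much longer lifetimes of both states, as may be expected in a deep optical lattice. The three-level description requires equal polarizations of the two beams \cite{Vitanov1999}, for example linear polarization along the sheets. Our bounds do not include the polarization impurity found in Ref.~\cite{He2024}, servo bumps \cite{Yatsenko2014}, slow magnetic noise or molecular motion.

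In conclusion, we have shown that the efficiency limit of optimally shaped STIRAP pulses can be exceeded without additional power or narrower lasers. Moving the beams lowers the required power from $L^2$ to $L^{3/2}$, or to $L$ on average, and these exponents cannot be improved with collimated light. For \LiK{} the model efficiency exceeds $99\,\%$, which remains to be tested experimentally. As the advantage grows with the size of the sample, it should be most useful for preparing and reading out large molecular lattices.

\section{Supplemental Material}

Here we prove the statements of the main text. We begin with an error budget for one molecule and use it to bound the efficiency of fixed and of moving beams. We then derive Eq.~(\ref{eq:upper}) and apply it to band-limited sheets, to raster scans and to the \LiK{} example.

\subsection{Error Budget of a Single Molecule}

Consider a molecule whose final error is at most $\eps$. Let $p_j=\rho_{jj}$ and $q_j=(\rho^2)_{jj}=\sum_i|\rho_{ji}|^2$, and define
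\begin{equation*}
Z=\max\{q_F-p_F^2,\;q_G-p_G^2\},\qquad\Gamma'=\Gamma-2\gamma\ge0.998\,\Gamma .
\end{equation*}
The dissipative terms of Eq.~(\ref{eq:master}) damp each matrix element of $\rho$ separately, so they cannot increase any $q_j$. The Hamiltonian conserves $\tr\rho^2$. Adding up the damping rates gives
\begin{equation*}
-\frac{d}{dt}\tr\rho^2\ge2\Gamma q_E+4\gamma|\rho_{FG}|^2\ge2\Gamma'q_E+4\gamma Z,
\end{equation*}
where we used $Z\le|\rho_{FG}|^2+q_E$. Since $\tr\rho^2$ falls from $1$ to no less than $(1-\eps)^2\ge1-2\eps$, we obtain
\begin{equation}
\int_0^T(\Gamma'q_E+2\gamma Z)\,dt\le\eps .\label{eq:budget}
\end{equation}
At any time, each eigenvalue $\lambda$ of $\rho$ satisfies $1-2\eps\le\tr\rho^2\le\lambda^2+(1-\lambda)^2$, so that $\lambda-\lambda^2\le\eps$. Hence
\begin{equation}
0\le p_j-q_j\le\eps,\qquad0\le Z\le\tfrac14 .\label{eq:pq}
\end{equation}

\subsection{Limit for Fixed Beams}

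Suppose that $|\Omega_j(t)|\le a_j$ at the position of the molecule, and that $\eps\le1/10$. The Hamiltonian acts on the positive matrix $\rho^2$ as it does on $\rho$. With $u=q_G+q_E$ this implies
\begin{equation*}
\dot q_G\le a_S\sqrt{q_Gq_E},\qquad\dot u\le a_P\sqrt{q_Fq_E}.
\end{equation*}
For $j=F,G$ and $q_j\ge\eps$, Eq.~(\ref{eq:pq}) gives $Z\ge q_j-(q_j+\eps)^2\ge q_j(1-q_j-3\eps)$. We also have $1-u-2\eps\le q_F\le1-u$. Define $m(q)=\sqrt{1-q-3\eps}$ for $3\eps\le q\le\frac12-4\gamma/\Gamma'$, and $m(q)=0$ otherwise. We claim that
\begin{equation}
\sqrt{8\Gamma'\gamma}\left[\frac{m(q_G)\,\dot q_G}{a_S}+\frac{m(1-u)\,\dot u}{a_P}\right]\le\Gamma'q_E+2\gamma Z .\label{eq:claim}
\end{equation}
By the preceding inequalities, each term in the bracket is at most $\sqrt{q_EZ}$. If only one weight is nonzero, the claim follows from the inequality of arithmetic and geometric means. If both are nonzero, then $q_E=u-q_G\ge8\gamma/\Gamma'$. As $Z\le1/4$, the left side is then at most $\sqrt{8\Gamma'\gamma q_E}\le\Gamma'q_E$. This proves the claim.

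During the transfer $q_G$ and $u$ rise from $0$ to at least $1-2\eps$. The time integral of each numerator in Eq.~(\ref{eq:claim}) therefore equals
\begin{equation*}
\int m\,dq\ge\tfrac23\big(1-2^{-3/2}\big)(1-6\eps)^{3/2}-\frac{4\gamma}{\Gamma'}\ge0.4309\,(1-9\eps)-0.0041 .
\end{equation*}
Together with Eq.~(\ref{eq:budget}) this yields
\begin{equation}
\eps\ge1.2\,(1-10\eps)\sqrt{\Gamma\gamma}\,\big(a_P^{-1}+a_S^{-1}\big),\label{eq:single}
\end{equation}
which holds trivially for $\eps>1/10$ as well. With $I=(a_P^2+a_S^2)/2$ we have $a_P^{-1}+a_S^{-1}\ge2/\sqrt I$, and thus
\begin{equation}
\eps\ge\Big(10+\tfrac1{2.4}\sqrt{I/\Gamma\gamma}\Big)^{-1}.\label{eq:local}
\end{equation}

For fixed beams, the average of each $a_j^2$ over the box is at most $W/L^2$. The right side of Eq.~(\ref{eq:local}) is convex and decreasing in $I$. Jensen's inequality then proves Eq.~(\ref{eq:fixed}), and with it the lower bound in Eq.~(\ref{eq:a}). If the Stokes power is unlimited, we drop $a_S^{-1}$ from Eq.~(\ref{eq:single}) and obtain Eq.~(\ref{eq:fixed}) with $1.2$ in place of $2.4$.

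A function $f(x)$ with spectrum in $[-K,K]$ obeys, by the Cauchy--Schwarz inequality,
\begin{equation}
|f(x)|^2\le\frac K\pi\int|f(x')|^2dx' .\label{eq:band}
\end{equation}
Applying this in both transverse directions gives $I\le K^2W/\pi^2$ for any moving beams. Equation~(\ref{eq:local}) then proves the lower bound in Eq.~(\ref{eq:c}).

\subsection{Limit for Moving Beams}

Now let $\eps<1/6$ be the largest error in the box. The fields are bounded and Lipschitz continuous in $\bm r$, uniformly in time, so $p=p_F(\bm r,t)$ is continuous. We call the set where $p=1/2$ the wall. Suppose that at some time $t_*$ the wall carries a probability measure $\nu$ with $\int|\Omega_P(\bm r,t)|^2d\nu\le M$ for all $t$. We first show that
\begin{equation}
\eps\ge0.94\,(1-6\eps)\sqrt{\Gamma\gamma/M}.\label{eq:M}
\end{equation}

Let $\sigma=\max\{0,\min(p,1-p)-2\eps\}$. Equation~(\ref{eq:pq}) gives $Z\ge\max\{0,p(1-p)-\eps\}\ge\sigma/2$. Moreover, $|\dot\sigma|\le|\Omega_P||\rho_{FE}|\le|\Omega_P|\sqrt{q_E}$. We denote averages over $\nu$ by a bar, so that $|\dot{\bar\sigma}|^2\le M\bar q_E$. The average $\bar\sigma$ vanishes at $0$ and $T$, and equals $\frac12-2\eps$ at $t_*$. Averaging Eq.~(\ref{eq:budget}) therefore gives
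\begin{equation*}
\eps\ge\int_0^T\Big(\frac{\Gamma'}{M}\dot{\bar\sigma}^2+\gamma\bar\sigma\Big)dt
\ge2\sqrt{\frac{\Gamma'\gamma}{M}}\int_0^T\sqrt{\bar\sigma}\,|\dot{\bar\sigma}|\,dt
\ge\frac83\Big(\frac12-2\eps\Big)^{3/2}\sqrt{\frac{\Gamma'\gamma}{M}},
\end{equation*}
which implies Eq.~(\ref{eq:M}). The same proof applies to the Stokes laser with $p=p_G$.

Next we find a large wall, by an elementary sweepout argument of the kind familiar from geometric width inequalities \cite{Guth2007}. Take an $L\times L$ square in the box. Call a time \emph{early} if the square contains a full row and a full column on which $p>1/2$. Call it \emph{late} if the same holds with $p<1/2$. Both sets of times are open in $[0,T]$. They are disjoint, because every row meets every column, and they contain $0$ and $T$, respectively. Hence some time $t_*$ is neither early nor late.

If a row and a column both avoided the wall at $t_*$, then $p-1/2$ would have one sign on their union, and $t_*$ would be early or late. So at $t_*$ the wall meets every row, or it meets every column. On each of these lines we select the first wall point. This choice is measurable, as the wall is closed. We let $\nu$ distribute the selected points uniformly over the lines.

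For the square in the plane $z=0$, we apply Eq.~(\ref{eq:band}) along each line and integrate over the lines. This gives $M=KW/\pi L$. Equation~(\ref{eq:M}) then becomes Eq.~(\ref{eq:wall}), which proves the lower bound in Eq.~(\ref{eq:b}).

For cylindrical beams in a cube we use a square in the $xz$ plane. The field is independent of $y$, with $\int|\Omega_P|^2dx\le W/L$ and any $K\le k$. Let $\mathcal T$ map the field at $z=0$ to its restriction in $L^2(\nu)$. The operator $\mathcal T\mathcal T^\dagger$ has the difference kernel
\begin{equation*}
\mathcal K(x,z)=\frac1{2\pi}\int_{-k}^{k}e^{ik_xx-ik_x^2z/2k}\,dk_x,\qquad
|\mathcal K(x,z)|\le C\sqrt{\frac{k}{\max(|x|,|z|)}} .
\end{equation*}
For $|x|\le2|z|$ the bound is van der Corput's second-derivative estimate \cite{Stein1993}. Otherwise the derivative of the phase is monotone and at least $|x|/2$ in modulus, which gives $|\mathcal K|\le C\min(k,1/|x|)$. One coordinate is uniformly distributed under $\nu$, so Schur's test yields $\|\mathcal T\|^2\le C\sqrt{k/L}$. Thus $M\le CWk^{1/2}L^{-3/2}$, and for $\eps\le1/20$ Eq.~(\ref{eq:M}) requires $W\ge c\,(\Gamma\gamma/\eps^2)L^{3/2}k^{-1/2}$.

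For general fields in a cube, we allow all transverse wave vectors of modulus up to $k$. The times at which $\{p>1/2\}$ fills more than half of the cube form an open set, by Fatou's lemma, and so do those for $\{p<1/2\}$. As before, there is a time $t_*$ in neither set. Two independent random points then lie strictly on the same side of $p=1/2$ with probability at most $1/2$. Otherwise the path that joins them by changing one coordinate at a time meets the wall. Each of its three segments lies on a uniformly random line parallel to an axis. So for one axis, at least $1/6$ of the lines meet the wall. Selecting one point on each of them gives a measure that assigns a mass of at most $6\pi a^2/L^2$ to any ball of radius $a$.

We now use Theorem~2.3 of Ref.~\cite{Du2019}, in two space dimensions and for a two-dimensional measure. Let $\nu$ be a probability measure on a ball of radius $\Lambda\ge1$ in $\mathbb R^3$, with mass at most $C_0(a/\Lambda)^2$ on every ball of radius $a$. Let $f$ have Fourier support in the unit disk. The theorem states that for every $\kappa>0$
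\begin{equation*}
\int\big|e^{iz\nabla_\perp^2}f\big|^2d\nu\le C(\kappa,C_0)\,\Lambda^{-4/3+\kappa}\,\|f\|_2^2 .
\end{equation*}
Measuring $x,y$ in units of $1/k$ and $z$ in units of $2/k$, we have $\Lambda\asymp kL$ and $\|f\|_2^2\le k^2W$. For $\eps\le1/20$, Eq.~(\ref{eq:M}) then requires $W\ge c(\kappa)\,(\Gamma\gamma/\eps^2)L^2(kL)^{-2/3-\kappa}$. This is the exponent $4/3$ quoted in the main text.

\subsection{Error Bound for Dark State Transfer}

Let $\Delta=\delta=0$, and let the fields be smooth with $\Omega>0$ on $[0,T]$. With the bright state $B=(\Omega_P^*\ket F+\Omega_S^*\ket G)/\Omega$ we have $H=\frac\Omega2(\ketbra EB+\ketbra BE)$. We choose the phase of the normalized dark state $D$ such that $\dot D=\mu B$. Then $|\mu|=|\Omega_P\dot\Omega_S-\Omega_S\dot\Omega_P|/\Omega^2$. Fix any time window within $[0,T]$ and define
\begin{equation*}
\xi_\pm=\frac{2i\mu}{\Omega}\ket E\mp\frac{2\Gamma\mu}{\Omega^2}B
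\end{equation*}
inside the window, and $\xi_\pm=0$ outside. Both vectors have the same norm $\|\xi\|$ and the same total variation $\mathrm{Var}\,\xi$, in which we include the jumps at both ends of the window. We prove Eq.~(\ref{eq:upper}) with its first integral taken over the window, its second over $[0,T]$, and
\begin{equation}
R=\beta+\mathrm{Var}\,\xi+\gamma\int_0^T\big(\sin\theta\cos\theta+\|\xi\|\big)dt,\qquad
\beta=\theta(0)+\frac\pi2-\theta(T)+\int_{\rm outside}|\mu|\,dt .\label{eq:R}
\end{equation}

The double commutators in Eq.~(\ref{eq:master}) do not change if we replace $\Pi_F$ by $\Pi_F-\cos^2\theta$ and $\Pi_G$ by $\Pi_G-\sin^2\theta$. We expand the resulting equation in quantum jumps \cite{Dalibard1992}. All terms are positive, so $\rho(T)\ge\ketbra{\psi(T)}$, where the branch without jumps obeys $\dot\psi=-\mathcal A\psi$ with
\begin{equation*}
\mathcal A=iH+\tfrac\Gamma2\Pi_E+V,\qquad V=\gamma_P(\Pi_F-\cos^2\theta)^2+\gamma_S(\Pi_G-\sin^2\theta)^2 .
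\end{equation*}
This evolution does not increase norms. We have $0\le V\le\gamma$ and $\ev{V}{D}=\gamma\sin^2\theta\cos^2\theta$, and hence $\|VD\|\le\gamma\sin\theta\cos\theta$.

To treat the end points, we add auxiliary time intervals with $\mathcal A=V=0$ before $0$ and after $T$. There $D$ follows the shortest paths from $\ket F$ to $D(0)$ and from $D(T)$ to $\ket G$, up to phases and with $\langle D|\dot D\rangle=0$. The total path length of $D$ outside the window is then $\beta$.

Inside the window, direct substitution gives $(iH+\frac\Gamma2\Pi_E)\xi_+=-\mu B$. The trial state $\phi=D+\xi_+$ therefore has the residual
\begin{equation*}
dr=d\phi+\mathcal A\phi\,dt=d\xi_++V\phi\,dt+\mathbf 1_{\rm outside}\dot D\,dt,\qquad\int\|dr\|\le R .
\end{equation*}
Let $\chi$ solve the adjoint equation $\dot\chi=\mathcal A^\dagger\chi$ backwards from the final value of $D$. Since $(iH-\frac\Gamma2\Pi_E)\xi_-=-\mu B$, the state $D+\xi_-$ is a trial solution of this equation, and its residual has the same bound. By Duhamel's formula, $\|\chi-D-\xi_-\|$ at time $t$ is at most the part of $R$ accumulated after $t$. In addition, $\|\xi_-(t)\|$ is at most the variation accumulated up to $t$. Hence $\|\chi-D\|\le R$ at all times.

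The overlap $\alpha=\braket{\chi}{\phi}$ at the initial time has the modulus $|\braket{G}{\psi(T)}|$. At the final time the overlap is $1$, and $d\braket{\chi}{\phi}=\braket{\chi}{dr}$. Thus
\begin{equation*}
|1-\alpha|\le\Big|\int\braket{D}{dr}\Big|+R^2 .
\end{equation*}
Integration by parts gives $\int\braket{D}{d\xi_+}=-\int\langle\dot D|\xi_+\rangle\,dt=\int_{\rm window}2\Gamma|\mu|^2\Omega^{-2}dt$. Together with $\int\ev{V}{D}dt$ this equals $\ell/2$. The remaining term obeys
\begin{equation*}
\Big|\int\braket{VD}{\xi_+}dt\Big|\le\tfrac12\,\mathrm{Var}\,\xi\cdot\gamma\int\sin\theta\cos\theta\,dt\le\tfrac18R^2 .
\end{equation*}
We conclude that $\eps\le1-|\alpha|^2\le2|1-\alpha|\le\ell+\frac94R^2$.

\subsection{Light Sheets and Raster Scans}

In this section transverse lengths are measured in units of $1/K$, and $\langle u\rangle=\sqrt{1+u^2}$. Propagation to the plane $z$ multiplies a one-dimensional spectrum by $e^{-i\zeta q^2/2}$, where $q$ is the wave number and $\zeta=K^2z/k_j$. Collimation means that $|\zeta|\le c$.

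We first construct the profiles across the sheets. Let $N\ge0$ be a Schwartz function of unit integral with spectrum in $[-\frac12,\frac12]$. Define
\begin{equation*}
g=N*\langle u\rangle^{-2},\qquad f_P(u)=g(u)\int_{-\infty}^uN,\qquad f_S(u)=g(u)\int_u^\infty N .
\end{equation*}
The spectra of $f_P$ and $f_S$ lie in $[-1,1]$, and $f_P+f_S=g\asymp\langle u\rangle^{-2}$. Let $\omega_P(u)$ equal $\langle u\rangle^{-2}$ for $u\ge0$ and $\langle u\rangle^{-10}$ for $u<0$, and let $\omega_S(u)=\omega_P(-u)$. Then $f_j$ and its first two derivatives are bounded by $C\omega_j$.

On these spectra, propagation adds to $f_j$ its convolution with a Schwartz kernel of size $O(|\zeta|)$. The kernel is the Fourier transform of $e^{-i\zeta q^2/2}-1$ times a smooth cutoff. As $\omega_j(u-u')\le C\langle u'\rangle^{10}\omega_j(u)$, the added term and its first two derivatives are bounded by $C|\zeta|\omega_j$. Throughout the box the propagated profiles therefore satisfy
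\begin{equation}
|f_j|+|f_j'|+|f_j''|\le C\omega_j,\qquad|f_P|+|f_S|\ge c\langle u\rangle^{-2}.\label{eq:profiles}
\end{equation}

Along the sheets we use $Y=\mathbf 1_{\mathcal I}*N_n$. Here $\mathcal I$ is an interval, $n\ge3$, and $N_n\propto[\sin(y/2n)/(y/2n)]^{2n}$ has unit integral, so that $\int Y^2dy\le|\mathcal I|$. Up to a bounded factor, the spectrum of $N_n$ is the $2n$-fold convolution of the uniform probability density on $[-\frac1{2n},\frac1{2n}]$. It lies in $[-1,1]$, and for $i\le n$ its $i$th derivative has $L^1$ norm at most $C(2n)^i$. By Cauchy's estimate, the $i$th derivative of $e^{-i\zeta q^2/2}$ is at most $C\,i!\le Cn^i$ on this range. Integrating by parts $n$ times then bounds the propagated kernel by $C(4n/|y|)^n$. Its integral is still one. At a distance $d$ from the nearer end of $\mathcal I$, the propagated profile thus obeys
\begin{equation}
|Y-\mathbf 1_{\mathcal I}|\le C\,(4n/d)^{n-1}.\label{eq:Y}
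\end{equation}

For a single sweep we take $n$ to be a sufficiently large constant and let $\mathcal I$ exceed the sample by $8n$ on each side. Then $|Y-1|\le1/2$ in the box. At $z=0$ we set
\begin{equation*}
\Omega_j=\Omega_0\,Y(y)\,f_j(u),\qquad u=(t-t_0)/\tau-x .
\end{equation*}
In physical units this requires $W\le C\Omega_0^2L/K$. By Eq.~(\ref{eq:profiles}), the relative rate of change of $\Omega$, the speed of $B$ and the rate of the phase of $D$ are all at most $C/\tau$. Since $\omega_P\omega_S=\langle u\rangle^{-12}$, we find at every position
\begin{equation*}
\sin\theta\cos\theta+\tau|\mu|+\tau^2|\dot\mu|\le C\langle u\rangle^{-8},\qquad
\|\xi\|+\tau\|\dot\xi\|\le C\Big(\frac1{\Omega_0\tau}+\frac{\Gamma}{\Omega_0^2\tau}\Big)\langle u\rangle^{-4}.
\end{equation*}
We choose $\tau=\sqrt{\Gamma/\gamma}/\Omega_0$ and write $\eps_1=\sqrt{\Gamma\gamma}/\Omega_0\le1$. We take the whole sweep as the window. The angle $\theta$ tends uniformly to $0$ and $\pi/2$ for $u\to\mp\infty$, so a finite sweep achieves $\beta\le\eps_1$. Then $\ell\le C\eps_1$ and $R\le C(\eps_1+\sqrt{\gamma/\Gamma})$, and Eq.~(\ref{eq:upper}) gives
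\begin{equation}
\eps(\bm r)\le C(\eps_1+\gamma/\Gamma).\label{eq:sweep}
\end{equation}
In the stated range of target errors, $\Omega_0=C\sqrt{\Gamma\gamma}/\eps$ is therefore sufficient. This proves the upper bound in Eq.~(\ref{eq:b}). The fixed beams $\Omega_0Y(x)Y(y)f_j((t-t_0)/\tau)$ obey the same estimates with $W\le C\Omega_0^2L^2$, which completes the proof of Eq.~(\ref{eq:a}).

For the raster scan let $n=\lceil2\log_2(\Gamma/\gamma)\rceil$. If $KL\le32n/\eps$, a single sweep already satisfies Eq.~(\ref{eq:c}). Otherwise we divide the sample into equal stripes of width $b$ between $32n/\eps$ and $64n/\eps$. We sweep them in turn, with $\mathcal I$ equal to the current stripe. The molecules within $8n$ of an edge form a fraction of at most $\eps/2$, and we count them as lost.

For any other molecule, Eq.~(\ref{eq:Y}) shows that $|Y|$, summed over all other stripes, is at most $C2^{-n}$. Their sweeps therefore contribute a pulse area $\int\Omega\,dt\le C2^{-n}\Omega_0\tau\le C\gamma/\Gamma$. The evolution does not increase the trace norm, and without light it leaves $\Pi_F$ and $p_G$ unchanged. By Duhamel's formula, the stray light before and after the molecule's own sweep adds at most $C\gamma/\Gamma$ to Eq.~(\ref{eq:sweep}). With $\Omega_0=C\sqrt{\Gamma\gamma}/\eps$ the average error is then at most $\eps$, and $W\le C\Omega_0^2b/K^2$. This proves the upper bound in Eq.~(\ref{eq:c}).

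\subsection{Gaussian Sheets for \LiK{}}

For the parameters of the main text, $\sqrt{\Gamma\gamma}/2\pi=54.77\,$kHz and $\sqrt W/(L\sqrt{\Gamma\gamma})<69.4$. Equation~(\ref{eq:fixed}), which holds for any aperture, gives $\bar\eps>2.56\,\%$. Its version for unlimited Stokes power gives $\bar\eps>1.47\,\%$.

For sheets moving at speed $v$, let $s=2\sqrt2\,(vt-x)/w$ and $\tau=w/(2\sqrt2\,v)$. On the sample the fields are
\begin{equation*}
\Omega_P=\Omega_0e^{-(s-2)^2/8},\qquad\Omega_S=\Omega_0e^{-(s+2)^2/8}.
\end{equation*}
We take $\Omega_0/2\pi=24\,$MHz and $\tau=1.2\,\mu$s. For an effective sheet length $L_y=133\,\mu$m, the power $\sqrt{\pi/2}\,\Omega_0^2wL_y$ is below $W$. These fields give
\begin{equation*}
\tan\theta=e^s,\qquad\sin\theta\cos\theta=\tau|\mu|=\frac1{2\cosh s},\qquad\Omega^2=2\Omega_0^2e^{-1-s^2/4}\cosh s .
\end{equation*}
We use the window $|s|\le6$, which a sweep of $241\,\mu$s covers for all molecules. The moduli of the excited and bright components of $\xi_\pm$ are
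\begin{equation*}
\xi_E=\frac{e_0\,e^{s^2/8}}{\cosh^{3/2}s},\qquad\xi_B=\frac{b_0\,e^{s^2/4}}{\cosh^2s},\qquad
e_0=\frac{\sqrt{e/2}}{\Omega_0\tau}<6.45\times10^{-3},\qquad b_0=\frac{e\,\Gamma}{2\Omega_0^2\tau}<1.88\times10^{-3}.
\end{equation*}
Further, $\gamma\tau<3.77\times10^{-3}$ and $\ell\le b_0J+\gamma\tau$, where $J=\int_{-6}^6e^{s^2/4}\cosh^{-3}s\,ds$.

To bound $J$, consider $\Phi(s)=\ln(1+\frac14\sinh^2s)-s^2/4$. It satisfies $\Phi(0)=\Phi'(0)=0$ and $\Phi(6)>0.2$, and
\begin{equation*}
\Phi''=\frac{(\cosh2s-1)(41-\cosh2s)}{2\,(7+\cosh2s)^2}.
\end{equation*}
So $\Phi$ is first convex and then concave on $[0,6]$, and hence nonnegative there. It follows that
\begin{equation*}
J\le\int_{-\infty}^\infty\frac{1+\frac14\sinh^2s}{\cosh^3s}\,ds=\frac{5\pi}8,\qquad\ell<7.47\times10^{-3}.
\end{equation*}

The logarithmic derivatives of $\xi_E$ and $\xi_B$ are $s/4-\frac32\tanh s$ and $s/2-2\tanh s$. Each changes sign once for $s>0$, from negative to positive. The variation of either function, including the jumps, is therefore at most twice its value at $0$ plus four times its value at $6$. We have $\xi_E(6)<0.032\,e_0$ and $\xi_B(6)<0.2\,b_0$. The rotation of $B$ adds $\int\xi_B|\mu|\,dt=b_0J/2$. The four contributions to $R$ are thus
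\begin{align*}
\mathrm{Var}\,\xi&\le2.13\,e_0+3.79\,b_0<20.87\times10^{-3},&
\beta&=2\arctan e^{-6}<4.96\times10^{-3},\\
\gamma\int\sin\theta\cos\theta\,dt&\le\tfrac\pi2\gamma\tau<5.93\times10^{-3},&
\gamma\int\|\xi\|\,dt&\le12\gamma\tau(e_0+b_0)<0.38\times10^{-3}.
\end{align*}
Hence $R<0.0322$ and $\frac94R^2<2.333\times10^{-3}$. With the unrounded bound $\ell<7.462\times10^{-3}$, the error is below $9.8\times10^{-3}$, which proves Eq.~(\ref{eq:number}). At fixed power and with $\tau\propto\sqrt w$, the leading term scales as $\ell\propto\sqrt w$. This gives the estimate of $1.6\,\%$ for $w=7\,\mu$m.

\begin{thebibliography}{99}
\bibitem{Bohn2017} J.~L. Bohn, A.~M. Rey, and J.~Ye, Science \textbf{357}, 1002 (2017).
\bibitem{Cornish2024} S.~L. Cornish, M.~R. Tarbutt, and K.~R.~A. Hazzard, Nat. Phys. \textbf{20}, 730 (2024).
\bibitem{Ni2008} K.-K. Ni \textit{et al.}, Science \textbf{322}, 231 (2008).
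\bibitem{Vitanov2017} N.~V. Vitanov, A.~A. Rangelov, B.~W. Shore, and K.~Bergmann, Rev. Mod. Phys. \textbf{89}, 015006 (2017).
\bibitem{He2024} C.~He, X.~Nie, V.~Avalos, S.~Botsi, S.~Kumar, A.~Yang, and K.~Dieckmann, \textit{Efficient Creation of Ultracold Ground State \LiK{} Polar Molecules}, arXiv:2310.03300.
\bibitem{Maddox2024} B.~P. Maddox, J.~M. Mortlock, T.~R. Hepworth, A.~P. Raghuram, P.~D. Gregory, A.~Guttridge, and S.~L. Cornish, Phys. Rev. Lett. \textbf{133}, 253202 (2024).
\bibitem{Yatsenko2002} L.~P. Yatsenko, V.~I. Romanenko, B.~W. Shore, and K.~Bergmann, Phys. Rev. A \textbf{65}, 043409 (2002).
\bibitem{Ivanov2004} P.~A. Ivanov, N.~V. Vitanov, and K.~Bergmann, Phys. Rev. A \textbf{70}, 063409 (2004).
\bibitem{Yuan2012} H.~Yuan, C.~P. Koch, P.~Salamon, and D.~J. Tannor, Phys. Rev. A \textbf{85}, 033417 (2012); arXiv:1004.4050.
\bibitem{Wang2016} Y.-D. Wang, X.-B. Yan, and S.~Chesi, \textit{Optimization of STIRAP-based state transfer under dissipation}, arXiv:1603.01701.
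\bibitem{Stefanatos2021} D.~Stefanatos and E.~Paspalakis, \textit{Optimal shape of STIRAP pulses for large dissipation at the intermediate level}, arXiv:2112.13620.
\bibitem{Gaubatz1990} U.~Gaubatz, P.~Rudecki, S.~Schiemann, and K.~Bergmann, J. Chem. Phys. \textbf{92}, 5363 (1990).
\bibitem{Panda2016} C.~D. Panda \textit{et al.}, Phys. Rev. A \textbf{93}, 052110 (2016); arXiv:1603.07707.
\bibitem{Viscor2012} D.~Viscor, J.~L. Rubio, G.~Birkl, J.~Mompart, and V.~Ahufinger, \textit{Single-site addressing of ultracold atoms beyond the diffraction limit via position dependent adiabatic passage}, arXiv:1301.1546.
\bibitem{Du2019} X.~Du and R.~Zhang, Ann. of Math. \textbf{189}, 837 (2019); arXiv:1805.02775.
\bibitem{Vitanov1999} N.~V. Vitanov and S.~Stenholm, Phys. Rev. A \textbf{60}, 3820 (1999).
\bibitem{Yatsenko2014} L.~P. Yatsenko, B.~W. Shore, and K.~Bergmann, Phys. Rev. A \textbf{89}, 013831 (2014).
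\bibitem{Guth2007} L.~Guth, Geom. Funct. Anal. \textbf{17}, 1139 (2007).
\bibitem{Stein1993} E.~M. Stein, \textit{Harmonic Analysis} (Princeton University Press, Princeton, 1993), Chap.~VIII.
\bibitem{Dalibard1992} J.~Dalibard, Y.~Castin, and K.~M{\o}lmer, Phys. Rev. Lett. \textbf{68}, 580 (1992).
\end{thebibliography}

\end{document}
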